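\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}

\title{\bf Minimal Kinematics on Arbitrary Linear Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the linear subspaces of kinematic space on which the scattering
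equations have a single solution, and this solution sweeps out the moduli
space $\cM_{0,n}$. We prove that their dimension is at most $2n-6$, and we
classify all subspaces that attain this bound. They are indexed by patchworks,
which are collections of quadruples glued along triples. The coordinate
subspaces among them come from 3-trees, and gauge fixing singles out the
2-trees of Early, Pfister and Sturmfels. The bound is a case of an inequality
that holds for all very affine varieties and all ML degrees.
\end{abstract}

\section{Introduction}

Fix $n\geq 4$. A point of the moduli space $\cM_{0,n}$ is represented by
distinct numbers $x_1,\ldots,x_n$, up to M\"obius transformations. We set
$p_{ij}=x_j-x_i$. The {\em kinematic space} $\cK_n$ consists of the complex
symmetric $n\times n$ matrices $s=(s_{ij})$ with zero diagonal and zero row
sums. Each $s\in\cK_n$ determines a {\em scattering potential} on $\cM_{0,n}$:
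\[
 L_s\,\,=\sum_{1\leq i<j\leq n} s_{ij}\cdot\log(p_{ij}).
\]
For general $s$, it has $(n-3)!$ critical points, and CHY amplitudes are sums
over these points \cite{CHY}. The linear forms $s_I=\sum_{i<j\in I}s_{ij}$, for
subsets $I$ of $[n]=\{1,\ldots,n\}$, are called {\em poles}.

Minimal kinematics, introduced by Cachazo and Early \cite{CE}, asks for large
subspaces of $\cK_n$ on which only one critical point is left. That point is
then given by a Horn uniformization, in the sense of Kapranov \cite{Kap} and
Huh \cite{Huh}. For a graph $G$ on $[n]$, let $\cK_G$ be the subspace where
$s_{ij}=0$ for all non-edges $ij$. Early, Pfister and Sturmfels \cite{EPS}
treated the graphs that are compatible with one gauge fixing: $G$ contains the
edge $12$, and the vertex $n$ is joined to all other vertices. By
\cite[Theorem 1.4]{EPS}, the inclusion-maximal such graphs with one critical
point are the cones over 2-trees. Their subspaces all have dimension $2n-6$.

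In this article we drop both restrictions. No gauge is fixed, and the subspace
may be defined by arbitrary linear equations with complex coefficients. This
brings new solutions.

\begin{example}[$n=6$]\label{ex:intro}
The equations $s_{16}=s_{26}=s_{456}=0$ define a subspace of dimension $6$ in
$\cK_6$. It is not of the form $\cK_G$. On this subspace, $L_s$ has one
critical point, given by
\[
\frac{p_{14}\,p_{23}}{p_{13}\,p_{24}}=-\frac{s_{14}}{s_{24}},\qquad
\frac{p_{15}\,p_{23}}{p_{13}\,p_{25}}=-\frac{s_{15}}{s_{25}},\qquad
\frac{p_{36}\,p_{45}}{p_{35}\,p_{46}}=-\frac{s_{36}}{s_{46}}.
\]
The left hand sides are cross-ratios of the quadruples $1234$, $1235$ and $3456$.
\end{example}

For $W\subseteq[n]$, let $\cK_W$ be the space of all $s\in\cK_n$ whose nonzero
entries have both indices in~$W$. If $W$ is a quadruple, then $\cK_W$ is a
plane. The {\em support} of a collection of sets is its union. A collection of
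sets, each of size at least four, is a {\em patchwork} if it has one member, or
if it is the disjoint union of two patchworks whose supports share exactly
three labels. The quadruples in Example~\ref{ex:intro} form a patchwork. Our
main result is the following.

\begin{theorem}\label{thm:main}
Every linear subspace of $\cK_n$ of ML degree one has dimension at most $2n-6$.
The subspaces that attain this bound are in bijection with the patchworks $\cS$
of quadruples with support $[n]$. The bijection takes $\cS$ to
$\,V_\cS=\bigoplus_{S\in\cS}\cK_S$.
\end{theorem}

Let us define the terms. A subspace $V\subseteq\cK_n$ is {\em copious} if a
general point of $\cM_{0,n}$ is an isolated critical point of $L_s$ for some
$s\in V$. This extends the notion of copious graph due to Betti et
al.~\cite{BBFSZ}. As in their work, the {\em ML degree} is defined for copious
$V$. It is the number of critical points of $L_s$ on $\cM_{0,n}$ for general
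$s\in V$. So, ML degree one means that there is a unique critical point
$\hat x(s)$, and that these points are dense in $\cM_{0,n}$. In the setting of
\cite{EPS}, density follows from uniqueness; see Remark~\ref{rmk:automatic}.
For coordinate subspaces we obtain:

\begin{corollary}\label{cor:graphs}
If $\cK_G$ has ML degree one, then $G$ has at most $3n-6$ edges. The space
$\cK_G$ has ML degree one and dimension $2n-6$ if and only if $G$ is a 3-tree.
\end{corollary}

The 3-trees in which $n$ is joined to all other vertices are the cones over
2-trees. Thus the list in \cite{EPS} is the gauge-fixed part of ours. Note that
we maximize dimension, whereas \cite{EPS} maximizes with respect to inclusion.
In their setting the two notions agree. We show that they differ in general,
even for graphs. We do not classify the inclusion-maximal subspaces whose
dimension is less than $2n-6$.

In Section~\ref{sec2} we solve the scattering equations for a patchwork, and we
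show that $V_\cS$ is cut out by poles. Section~\ref{sec3} proves the dimension
bound, for any variety and any ML degree. It also shows that an extremal
subspace of $\cK_n$ is a sum of $n-3$ planes $\cK_S$. In Section~\ref{sec4} we
complete the proof of Theorem~\ref{thm:main}, by finding a second critical
point whenever these quadruples do not form a patchwork. Section~\ref{sec5}
concerns graphs, subspaces of smaller dimension, and the configuration spaces
$X(k,n)$.

\section{Patchworks}\label{sec2}

We borrow the word patchwork from phylogenetics, where B\"ocker, Dress and
Steel \cite{BDS} studied the assembly of trees from quartets. By induction, a
patchwork of quadruples with support $[n]$ has $n-3$ members.

\begin{example}[$n=6$]
Passing to complements turns three quadruples in $[6]$ into a graph with three
edges. We get a patchwork when that graph is a triangle ($20$ cases), a path
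($180$ cases), or a path of length two plus a disjoint edge ($180$ cases). The
first two types give the $200$ labeled 3-trees, of which $70$ are cones with
apex $6$. Example~\ref{ex:intro} has the third type.
\end{example}

For a quadruple $S=\{i<j<k<l\}$, we use the cross-ratio
\[
 t_S\,=\,\frac{p_{ij}\,p_{kl}}{p_{ik}\,p_{jl}},\qquad
 1-t_S\,=\,\frac{p_{il}\,p_{jk}}{p_{ik}\,p_{jl}}.
\]
If $s\in\cK_S$, then $L_s=s_{ij}\log(t_S)+s_{il}\log(1-t_S)$, up to a constant.
Hence, for any collection $\cS$ of quadruples, the potentials in
$V_\cS=\sum_{S\in\cS}\cK_S$ are the functions
\begin{equation}\label{eq:separated}
 L\,\,=\,\,\sum_{S\in\cS}\bigl(\,a_S\log(t_S)+b_S\log(1-t_S)\,\bigr).
\end{equation}
We write $\cM_{0,W}$ for the moduli space of points labeled by $W$.

\begin{lemma}\label{lem:glue}
Let $W_1\cup W_2=[n]$ and $|W_1\cap W_2|=3$. The map
$\cM_{0,n}\to\cM_{0,W_1}\times\cM_{0,W_2}$ is an open embedding. If
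$V_1\subseteq\cK_{W_1}$ and $V_2\subseteq\cK_{W_2}$ have ML degree one on the
two factors, then $V_1\oplus V_2$ has ML degree one on $\cM_{0,n}$.
\end{lemma}

\begin{proof}
Place the three common points at $0,1,\infty$. Then $\cM_{0,n}$ is the open
subset of the product where $x_k\neq x_l$ for $k\in W_1\setminus W_2$ and
$l\in W_2\setminus W_1$. A general potential in $V_1\oplus V_2$ has one
critical point on the product. This point is general, so it lies in that open
subset.
\end{proof}

Here is the easy direction of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:easy}
Let $\cS$ be a patchwork of quadruples with support $[n]$. Then $V_\cS$ has
dimension $2n-6$ and ML degree one, and it determines $\cS$. A subspace of
$V_\cS$ has ML degree one whenever its projection to
$\prod_{S\in\cS}\PP(\cK_S)$ is a dominant rational map.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:glue} and induction, the cross-ratios $t_S$ embed $\cM_{0,n}$
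as an open subset of $(\CC\setminus\{0,1\})^{n-3}$. Hence the sum $V_\cS$ is
direct. The only possible critical point of (\ref{eq:separated}) is
\begin{equation}\label{eq:horn}
 \hat t_S\,=\,\frac{a_S}{a_S+b_S}\qquad\hbox{for}\,\,S\in\cS.
\end{equation}
If the ratios $(a_S:b_S)$ are general, then this is a general point of
$\cM_{0,n}$.

To recover $\cS$, we show that every plane $\cK_{S'}\subseteq V_\cS$ is one of
the summands. Such a plane contains potentials $L,L'$ with $dL'=f\,dL$, where
$f$ is not constant. Write $dL=\sum g_S(t_S)\,dt_S$ and compare coefficients.
We find that $f\in\CC(t_S)$ whenever $g_S\neq0$. This can hold for only one
$S$, and hence $\cK_{S'}=\cK_S$.
\end{proof}

The Horn uniformization (\ref{eq:horn}) has a direct expression in Mandelstam
invariants.

\begin{proposition}\label{prop:poles}
For a patchwork $\cS$, the space $V_\cS$ is defined in $\cK_n$ by equations of
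the form $s_I=0$. Each coefficient $a_S$ and $b_S$ is the restriction of a pole
$s_I$ to $V_\cS$.
\end{proposition}

\begin{proof}
This is clear for $n=4$. Otherwise, let $W_1,W_2$ be the supports of the two
parts of~$\cS$. A dimension count shows that $\cK_{W_1}\oplus\cK_{W_2}$ is
defined by $s_{kl}=0$ for $k\in W_1\setminus W_2$ and $l\in W_2\setminus W_1$.
Given $I\subseteq W_1$, set $\tilde I=I\cup(W_2\setminus W_1)$ if $I$ contains
at least two of the three common labels, and set $\tilde I=I$ otherwise. Then
$\tilde I$ contains at most one, or omits at most one, element of $W_2$. Hence
$s_{\tilde I}$ vanishes on $\cK_{W_2}$, and it equals $s_I$ on $\cK_{W_1}$.
This rule, and the same rule for $W_2$, lifts the equations and the
coefficients of the two parts to $\cS$.
\end{proof}

In Example~\ref{ex:intro}, gluing $1234$ to $1235$ gives the equation
$s_{45}=0$. Attaching $3456$ lifts it to $s_{456}=0$, and adds the equations
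$s_{16}=s_{26}=0$.

\begin{remark}
Amplitudes for patchworks have the product shape found for 2-trees in
\cite[Theorem 4.1]{EPS}. In the coordinates $t_S$, take the integrand
$\mathcal I=\prod_S 1/(t_S(1-t_S))$. The Hessian matrix of
(\ref{eq:separated}) at $\hat t$ is diagonal, with entries
$-(a_S+b_S)^3/(a_Sb_S)$. Therefore,
\[
 \frac{\mathcal I^{\,2}}{\det{\rm Hess}(L)}\,(\hat t\,)\,\,=\,\,
 (-1)^{n-3}\prod_{S\in\cS}\frac{a_S+b_S}{a_S\,b_S}.
\]
\end{remark}

\section{The Dimension Bound}\label{sec3}

Let $X$ be a smooth irreducible complex variety of dimension $d\geq1$, such as
the smooth locus of a very affine variety. We consider a vector space $V$ of
$1$-forms
\begin{equation}\label{eq:logforms}
 \omega_s\,=\,\sum_{i=1}^r c_i(s)\,d\log(u_i),\qquad s\in V,
\end{equation}
where the $u_i$ are units on $X$ and the $c_i$ are linear. We identify $s$ with
$\omega_s$. Copiousness and ML degree are defined as in the Introduction, with
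the zeros of $\omega_s$ as critical points. The case of $\cM_{0,n}$ is given by
$\omega_s=dL_s$.

\begin{theorem}\label{thm:bound}
If $V$ is copious, then
\[
 \dim(V)\,\,\leq\,\,2d-1+{\rm MLdegree}(V).
\]
If the ML degree is one and $\dim(V)=2d$, then $V$ is a direct sum of $d$
planes $V_1,\ldots,V_d$ such that $\omega\wedge\omega'=0$ whenever $\omega$ and
$\omega'$ lie in the same plane $V_j$.
\end{theorem}

The inequality is sharp for every $d$ and every ML degree $\nu$: multiply
$\PP^1$ minus $\nu+2$ points by $d-1$ copies of $\cM_{0,4}$. The case of ML
degree one is analogous to the characterization of products of genus two curves
by Hacon and Pardini \cite{HP}. For subspaces defined over $\mathbb Q$, Huh's
theorem \cite{Huh} relates this case to dual defective toric varieties. The
planes $E_j$ in the proof below play the role of the Cayley structures of
Furukawa and Ito \cite{FI}.

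We set up notation. Let $m=\dim(V)$ and $F_x=\{s\in V:\omega_s(x)=0\}$. Let
$X^\circ$ be a dense open set on which the evaluation map $V\to T^*_xX$ has
constant rank $e$. Then
\[
 \cV\,=\,\{\,(x,s)\,:\,x\in X^\circ,\ s\in F_x\,\}
\]
is a vector bundle over $X^\circ$. It is irreducible of dimension
$m+d-e\geq m$. By the theorem on fiber dimensions, the following are
equivalent: $V$ is copious; some fiber of $\cV\to V$ has an isolated point;
$e=d$ and $\cV\to V$ is dominant. In this case we write $\mu(V)$ for the degree
of $\cV\to V$. It does not depend on $X^\circ$, and
$1\leq\mu(V)\leq{\rm MLdegree}(V)$.

\begin{remark}\label{rmk:automatic}
In the gauge of \cite{EPS}, the space $\cK_G$ is spanned by the logarithmic
differentials of affine-linear functions. Their rank is the same at all points,
so we can take $X^\circ=\cM_{0,n}$. Thus, if the critical point is unique, then
$\cK_G$ is copious.
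\end{remark}

We shall use the following fact twice. On a normal projective variety, a
nonzero form $\sum c_i\,d\log(f_i)$ has a nonzero residue
$\sum c_i\,{\rm ord}_D(f_i)$ along some prime divisor $D$. Indeed, we may assume
that the rational functions $f_i$ are multiplicatively independent modulo
constants, and then their divisors are linearly independent.

\begin{lemma}\label{lem:residues}
Let $V$ be copious. Then $V^*$ is spanned by nonzero linear forms $\ell$ such
that either $\ker(\ell)$ is not copious, or $\mu(\ker(\ell))<\mu(V)$.
\end{lemma}

\begin{proof}
Let $Y$ be the normalization of $\PP(V)$ in the function field of the
projective bundle $\PP(\cV)$. The map $Y\to\PP(V)$ is finite of degree
$\mu(V)$, and the $u_i$ are rational functions on~$Y$. Each prime divisor
$D\subset Y$ gives a linear form $\ell_D=\sum_i{\rm ord}_D(u_i)\,c_i$ on $V$. A
nonzero form in $V$ has a nonzero pullback to $Y$. By the fact above, the
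$\ell_D$ span $V^*$.

Fix $D$ with $\ell=\ell_D\neq0$. The identity $\sum_ic_i(s)\,d\log(u_i)=0$
holds on $Y$, where $s$ now denotes the map to an affine chart of $\PP(V)$.
Taking the residue along $D$ shows that $\ell(s)=0$ on $D$. By finiteness, $D$
maps onto the hyperplane $\PP(\ker(\ell))$.

Suppose that $\ker(\ell)$ is copious, and let $s\in\ker(\ell)$ be general. By
generic smoothness, $\omega_s$ has at least $\mu(\ker(\ell))$ nondegenerate
zeros in $X^\circ$. At these zeros, the map $\PP(\cV)\to\PP(V)$ is \'etale. By
Zariski's Main Theorem, its \'etale locus is an open subset of $Y$. That subset
is disjoint from $D$, because all $u_i$ are units on it. Hence the fiber of $Y$
over $s$ has at least $\mu(\ker(\ell))+1$ points. It has at most $\mu(V)$
points, since $\PP(V)$ is normal.
\end{proof}

The next lemma is a version, for complex subspaces, of the known principle that
a variety of ML degree zero is invariant under a subtorus; compare
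\cite[Section 3]{BBFSZ}.

\begin{lemma}\label{lem:partner}
Let $V$ be copious, and let $\ell\in V^*$ be nonzero, with $\ker(\ell)$ not
copious. Then $\ell$ lies in a plane $E\subseteq V^*$ such that, for general
$x$, every element of $E$ restricts to a multiple of $\ell$ on $F_x$.
\end{lemma}

\begin{proof}
Since $\cV\to V$ is dominant, we can shrink $X^\circ$ so that $\ell$ is nonzero
on each $F_x$. Then $V'=\ker(\ell)$ spans every cotangent space of $X^\circ$.
Let $\cV'$ be its vector bundle. No fiber of $\cV'\to V'$ has an isolated
point. So, for each $(x,s)\in\cV'$, the form $\omega_s$ vanishes along an
irreducible curve $C\subseteq X^\circ$. Some form in $V'$ has a nonzero
restriction to $C$. It has a nonzero residue at some point $q$ of the smooth
projective model of $C$. Hence the linear form
$\ell'=\sum_i{\rm ord}_q(u_i)\,c_i$ is nonzero on $V'$, and $\ell'(s)=0$.

There are only countably many integer combinations of the $c_i$, and $\cV'$ is
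irreducible. Thus a single such $\ell'$ vanishes on all of $\cV'$. This means
that it vanishes on $F_x\cap\ker(\ell)$ for all $x\in X^\circ$. We take $E$ to
be the span of $\ell$ and $\ell'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
We prove $m\leq 2d-1+\mu(V)$ by induction on $\mu(V)$. If one of the
hyperplanes $\ker(\ell)$ in Lemma~\ref{lem:residues} is copious, then we apply
the induction hypothesis to it, and we are done. So, assume that none of them
is copious. This holds when $\mu(V)=1$.

Set $k=m-d=\dim(F_x)$. Among the linear forms in Lemma~\ref{lem:residues},
choose $\ell_1,\ldots,\ell_k$ that restrict to a basis of $F_x^*$ for general
$x$. Let $E_1,\ldots,E_k$ be their planes from Lemma~\ref{lem:partner}, and
consider the linear map
\[
 \rho=(\rho_1,\ldots,\rho_k)\,:\,V\,\longrightarrow\,E_1^*\oplus\cdots\oplus E_k^*.
\]
A general $s\in V$ lies in $F_x$ for a general $x$. Let $v_j\in F_x$ be the
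vector with $\ell_j(v_j)=\ell_j(s)$ and $\ell_i(v_j)=0$ for $i\neq j$. By
Lemma~\ref{lem:partner}, we have
\begin{equation}\label{eq:rho}
 \rho(v_j)\,=\,(0,\ldots,0,\rho_j(s),0,\ldots,0).
\end{equation}
Here $\rho_j(s)$ is a general vector in $E_j^*$. Hence $\rho$ is surjective.
This gives $m\geq 2k=2(m-d)$, so $m\leq 2d$, and the inequality is proved.

Suppose that $\mu(V)=1$ and $m=2d$. Then $k=d$ and $\rho$ is an isomorphism.
Let $V_j$ be the preimage of the $j$th summand. By (\ref{eq:rho}), for general
$x$, the plane $V_j$ contains a nonzero form that vanishes at $x$. Hence any
two forms in $V_j$ are proportional at $x$.
\end{proof}

We now return to $\cM_{0,n}$ and identify the planes $V_j$. The next lemma is
equivalent to the description of the first resonance variety of the braid
arrangement by Cohen and Suciu \cite{CS}. We include a direct proof.

\begin{lemma}\label{lem:planes}
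Let $U\subseteq\cK_n$ be a plane spanned by forms $\omega,\omega'$ with
$\omega\wedge\omega'=0$. Then $U=\cK_S$ for some quadruple $S$.
\end{lemma}

\begin{proof}
We have $\omega'=f\omega$ for a nonconstant rational function $f$. Both forms
are closed, so $df\wedge\omega=0$. By L\"uroth's Theorem, the algebraic closure
of $\CC(f)$ in the function field of $\cM_{0,n}$ equals $\CC(t)$ for some $t$.
Write $\omega=g\,dt$. Then $dg\wedge dt=0$, so $g\in\CC(t)$. Thus $U$ is the
pullback of a plane $U_0$ of rational $1$-forms on $\PP^1$.

Along a fiber component of multiplicity $e$, a pole of order $k\geq1$ pulls
back to a pole of order $e(k-1)+1$. The forms in $U$ have at most simple poles
on any smooth model. Hence the forms in $U_0$ have simple poles, and together
they have at least three poles. We may assume that these include $0,1,\infty$.
The forms in $U$ are regular on $\cM_{0,n}$, so $t$ and $1-t$ are units.

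We can therefore write $t=A/C$ and $1-t=B/C$, where $A+B=C$, and $A,B,C$ are
pairwise coprime scalar multiples of products of the $p_{ij}$. By M\"obius
invariance, they have the same degree in each variable. Fix a variable $x_i$
for which this degree $\delta$ is positive.

Suppose that $p_{ij}p_{ik}$ divides $C$, with $j\neq k$. Then $A/B$ equals $-1$
both for $x_i=x_j$ and for $x_i=x_k$. Let $e_l$ be the exponent of $p_{il}$ in
$A/B$, so that $e_j=e_k=0$. Dividing the two identities gives
$\prod_l(p_{jl}/p_{kl})^{e_l}=1$. Hence all $e_l$ are zero, which contradicts
$\delta>0$. The same argument applies to $A$ and $B$. As polynomials in $x_i$,
the three terms $A,B,C$ are thus multiples of
$(x_i-x_a)^\delta,(x_i-x_b)^\delta,(x_i-x_c)^\delta$, for distinct labels
$a,b,c$. These powers are linearly dependent only if $\delta=1$. So $t$ is the
M\"obius function of $x_i$ with values $0,1,\infty$ at $x_a,x_b,x_c$. This is a
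cross-ratio of $S=\{i,a,b,c\}$. It takes every value in $\CC\setminus\{0,1\}$,
so $U_0$ has no further poles. We conclude that $U=\cK_S$.
\end{proof}

\section{Jacobians}\label{sec4}

It remains to decide when $n-3$ independent cross-ratios give ML degree one.
The preimages of the point (\ref{eq:horn}) are always critical points. Any
other critical point must lie where the Jacobian of the cross-ratios vanishes.
We shall find one at a simple zero of the Jacobian. The existence of such a
zero is proved by induction, and for this we need sets of arbitrary size.

For a nonempty collection $\cA$ of finite sets, we define
\[
 \sigma(\cA)\,\,=\,\,\Bigl|\bigcup_{B\in\cA}B\,\Bigr|-3-\sum_{B\in\cA}(|B|-3).
\]
We call $\cA$ {\em tight} if $\sigma(\cA)=0$. Patchworks are tight. A
{\em system} is a tight collection $\cB$ of sets of size at least four such
that $\sigma(\cA)\geq0$ for all nonempty $\cA\subseteq\cB$. In particular, two
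members of a system share at most three labels.

Let $\cB$ be a system with support $N$, where $|N|=n$. For $B\subseteq N$, set
$P_B(z)=\prod_{l\in N\setminus B}(z-x_l)$. We consider the following $n-3$
polynomials of degree at most $n-4$:
\begin{equation}\label{eq:polys}
 z^eP_B(z)\qquad\hbox{for}\,\,B\in\cB\,\,\,\hbox{and}\,\,\,0\leq e\leq|B|-4.
\end{equation}
Let $\Delta_\cB$ be the determinant of their coefficient matrix. This is a
polynomial in the $x_l$.

The cotangent space of $\cM_{0,N}$ at $x$ consists of the covectors
$\sum_l\tau_l\,dx_l$ with $\sum_l\tau_lx_l^e=0$ for $e=0,1,2$. We identify it
with the space of polynomials $f$ of degree at most $n-4$, by the rule
$\sum_l\tau_l/(z-x_l)=f/P_\emptyset$. The covectors pulled back from
$\cM_{0,B}$ correspond to the multiples of $P_B$. Hence, on configurations of
distinct points, $\Delta_\cB$ is a nowhere vanishing function times the
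Jacobian determinant of the map $\cM_{0,N}\to\prod_{B\in\cB}\cM_{0,B}$.

An irreducible polynomial is called {\em interior} if it is not a scalar
multiple of any $x_k-x_l$. The main result of this section is the following.

\begin{theorem}\label{thm:simple}
If a system $\cB$ is not a patchwork, then $\Delta_\cB$ has an interior factor
of multiplicity one.
\end{theorem}

\begin{example}[$n=6$]
For $\cB=\{1234,1256,3456\}$, we get the determinant of the three quadrics
$(z-x_1)(z-x_2)$, $(z-x_3)(z-x_4)$, $(z-x_5)(z-x_6)$. It vanishes when the
three pairs of points are in involution. If $\cB$ arises by adding one new
label to all members of an irreducible hypertree, then the interior zeros of
$\Delta_\cB$ form the pullback of the hypertree divisor of Castravet and
Tevelev \cite[Sections 1 and 2]{CT}.
\end{example}

We begin with some formulas. If $\cB$ has one member, then $\Delta_\cB=\pm1$.
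If $\cB=\{B_1,B_2\}$, then $|B_1\cap B_2|=3$, and $\Delta_\cB$ is a Sylvester
resultant:
\begin{equation}\label{eq:resultant}
 \Delta_\cB\,\,=\,\,\pm\prod_{k\in B_1\setminus B_2}\,\prod_{l\in B_2\setminus B_1}(x_k-x_l).
\end{equation}
Let $\cA\subseteq\cB$ be tight, with support $W$. Replacing all members of
$\cA$ by the single set $W$ gives a system $\cB/\cA$. If $\cA$ and $\cB/\cA$
are patchworks, then so is $\cB$. The polynomials (\ref{eq:polys}) with
$B\in\cA$ are those of the system $\cA$, multiplied by $P_W$. Hence
\begin{equation}\label{eq:factor}
 \Delta_\cB\,\,=\,\,\pm\,\Delta_\cA\cdot\Delta_{\cB/\cA}.
\end{equation}
We call $\cB$ {\em irreducible} if it has at least three members, and no
$\cA\subset\cB$ with $2\leq|\cA|<|\cB|$ is tight. Such a system is not a
patchwork, and any two of its members share at most two labels. A label, or a
pair of labels, is {\em private} if it lies in exactly one member.

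\begin{lemma}\label{lem:merge}
Let $\cB$ be an irreducible system.
\begin{enumerate}
\item[(a)] For each $W\in\cB$, some member other than $W$ contains a private
pair.
\item[(b)] Let $\{i,j\}\subset B$ be a private pair. Replace $j$ by $i$ in all
members, and discard $B\setminus\{j\}$ if it is a triple. The result $\cB'$ is
a system with support $N\setminus\{j\}$, and
\begin{equation}\label{eq:merge}
 \Delta_\cB\big|_{x_j=x_i}\,\,=\,\,\pm\,P_B(x_i)\cdot\Delta_{\cB'}.
\end{equation}
\item[(c)] Let $j\in B$ be a private label. Deleting it gives an irreducible
system $\cB''$, and $\Delta_\cB=\pm P_B(x_j)\cdot\Delta_{\cB''}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each member $B$ has $3+\sigma(\cB\setminus\{B\})\geq4$ labels that are not
private.

(a) Suppose not, and let $m_i$ be the number of members that contain $i$. For
$B\neq W$ and $i\in B$, the $|B|-1$ pairs in $B$ through $i$ lie in distinct
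other members. Hence $m_i\geq|B|$. This leads to the contradiction
\[
 n\,=\,\sum_{B\in\cB}\sum_{i\in B}\frac1{m_i}\,<\,|W|+|\cB|-1
 \,\leq\,|W|+\sum_{B\neq W}(|B|-3)\,=\,n.
\]

(b) The members other than $B$ keep their sizes. The value of $\sigma$ is
unchanged on subcollections that contain $B$. On the other subcollections with
at least two members, it was positive and it drops by at most one. Thus
$\sigma\geq0$ on all subcollections of $\cB'$. The numbers $|A|-3$ for
$A\in\cB'$ add up to $n-4$, so $\cB'$ is tight with support $N\setminus\{j\}$.

Now set $x_j=x_i$. For each member other than $B$, the polynomials
(\ref{eq:polys}) become $z-x_i$ times the corresponding polynomials for $\cB'$.
By a unitriangular change of basis, we replace the polynomials for $B$ by $P_B$
and $(z-x_i)z^eP_B$, where $0\leq e\leq|B|-5$. In the basis
$1,(z-x_i),(z-x_i)z,\ldots$, the coefficient matrix is block triangular. This
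gives (\ref{eq:merge}).

(c) The set $B\setminus\{j\}$ has at least four elements, and all values of
$\sigma$ are unchanged. The formula follows as in (b), using the factor
$z-x_j$.
\end{proof}

For systems of quadruples, the fact that $\Delta_\cB\neq0$ is due to Jord\'an
and Kaszanitzky \cite{JK} and to Brakensiek, Eur, Larson and Li \cite{BELL}.
The latter authors relate the Jacobian to the polynomials $P_B$ and apply the
GM-MDS theorem. The device of identifying two variables appears in Lovett's
proof of that theorem \cite{Lov}. We need the following refinement.

\begin{lemma}\label{lem:nonzero}
Let $\cB$ be a system and $W\in\cB$. The polynomial $\Delta_\cB$ remains
nonzero when any distinct numbers are substituted for the variables $x_l$ with
$l\in W$. In particular, no interior factor of $\Delta_\cB$ involves only these
variables.
\end{lemma}

\begin{proof}
We use induction on $n+|\cB|$. The case $|\cB|\leq2$ follows from
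(\ref{eq:resultant}). Suppose that $\cA\subset\cB$ is tight and
$2\leq|\cA|<|\cB|$. We examine the two factors in (\ref{eq:factor}). The set
$W$ is contained in a member of $\cB/\cA$, so $\Delta_{\cB/\cA}$ remains
nonzero. If $W\in\cA$, then the same holds for $\Delta_\cA$. Otherwise, $W$ has
at most three labels in the support of $\cA$. The Jacobian for $\cA$ is not
identically zero, and any three points can be moved to prescribed positions by
a M\"obius transformation. So $\Delta_\cA$ remains nonzero in this case too.

If $\cB$ is irreducible, then we take a private pair $\{i,j\}$ in a member
$B\neq W$, with $j\notin W$. Then $W$ is a member of $\cB'$, and we conclude by
(\ref{eq:merge}). The last assertion holds because an interior factor has a
zero with distinct coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
We again use induction on $n+|\cB|$. Since $\cB$ is not a patchwork, it has at
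least three members. Suppose that $\cA\subset\cB$ is tight and
$2\leq|\cA|<|\cB|$. Then $\cA$ or $\cB/\cA$ is not a patchwork, so one of the
two determinants on the right of (\ref{eq:factor}) has a simple interior
factor. They have no interior factor in common, by Lemma~\ref{lem:nonzero} for
$\cB/\cA$. This settles that case. We may thus assume that $\cB$ is
irreducible. By Lemma~\ref{lem:merge}~(c), we may also assume that there are no
private labels.

Choose a private pair $\{i,j\}\subset B$ and form $\cB'$. The polynomial
(\ref{eq:merge}) is nonzero. If $g$ is a simple irreducible factor of
(\ref{eq:merge}), then $g$ divides $f|_{x_j=x_i}$ for some irreducible factor
$f$ of $\Delta_\cB$, and $f$ must be simple. We shall choose $g$ so that $f$ is
interior.

If $\cB'$ is not a patchwork, then we let $g$ be a simple interior factor of
$\Delta_{\cB'}$. A difference of variables restricts to a difference of
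variables, so $f$ is interior.

Now suppose that $\cB'$ is a patchwork. It has at least two members, so it
splits into patchworks $\cA_1,\cA_2$ whose supports satisfy $|W_1\cap W_2|=3$.
Set $B'=B\setminus\{j\}$. We claim that $B'$ is a triple. If not, then $B'$ is
a member of $\cB'$, say of $\cA_1$. The corresponding subcollection of $\cB$ is
tight, so $\cA_1=\{B'\}$ by irreducibility. As there are no private labels, we
get $B'\subseteq W_1\cap W_2$. This is impossible, and the claim follows.

The triple $B'$ is not contained in $W_1$. Otherwise, $B$ and the members of
$\cB$ that correspond to $\cA_1$ would form a tight proper subcollection, with
support $W_1\cup\{j\}$. Likewise, $B'$ is not contained in $W_2$. Hence $B'$
contains labels $k\in W_1\setminus W_2$ and $l\in W_2\setminus W_1$. Let
$g=x_k-x_l$. By (\ref{eq:resultant}) and (\ref{eq:factor}), we have
\[
 \Delta_{\cB'}\,\,=\,\,\pm\,\Delta_{\cA_1}\,\Delta_{\cA_2}
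 \prod_{a\in W_1\setminus W_2}\,\prod_{b\in W_2\setminus W_1}(x_a-x_b),
\]
so $g$ divides $\Delta_{\cB'}$ exactly once. It does not divide $P_B(x_i)$,
since $k,l\in B$. Thus $g$ is a simple factor of (\ref{eq:merge}). If $f$ is
not interior, then it is a multiple of $x_{\tilde k}-x_{\tilde l}$, where
$\tilde k,\tilde l\in B$ become $k,l$ when $j$ is replaced by $i$. No member of
$\cB'$ contains both $k$ and $l$. Hence $\{\tilde k,\tilde l\}$ is a private
pair of $\cB$. We apply (\ref{eq:merge}) and Lemma~\ref{lem:nonzero} to that
pair, and we see that $x_{\tilde k}-x_{\tilde l}$ does not divide $\Delta_\cB$.
Therefore $f$ is interior.
\end{proof}

We next turn a simple zero of the Jacobian into a critical point.

\begin{lemma}\label{lem:second}
Let $\cS$ consist of $n-3$ quadruples. Suppose that the Jacobian determinant of
$(t_S)_{S\in\cS}$ vanishes at a point $y\in\cM_{0,n}$, and that its
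differential at $y$ is nonzero. Then $L_s$ has at least two critical points for
general $s\in V_\cS$.
\end{lemma}

\begin{proof}
Fix local coordinates at $y$. The hypothesis implies that the Jacobian matrix
at $y$ has corank one. Let $\xi$ span its kernel, and let
$\sum_S\tau_S\,dt_S(y)=0$ be the relation among its rows. Let $Q$ be the
Hessian form of the function $\sum_S\tau_St_S$ at $y$. By Jacobi's formula, the
differential of the determinant is a multiple of $Q(\xi,\,\cdot\,)$. This
linear form is therefore nonzero. Let $T$ be its kernel, and set
$\overline T=T/(T\cap\CC\xi)$.

Write (\ref{eq:separated}) as $L=\sum_Sf_S(t_S)$. By choosing $a_S$ and $b_S$,
we can give arbitrary values to the first two derivatives of $f_S$ at $t_S(y)$.
We take $f_S'=\tau_S$ and $f_S''=h_S$. Then $y$ is a critical point of $L$,
with Hessian form
\[
 H\,\,=\,\,Q+\sum_Sh_S\,(dt_S)^2.
\]
We have $H(\xi,\,\cdot\,)=Q(\xi,\,\cdot\,)$, so $H$ induces a form on
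$\overline T$. The $dt_S$ span the dual space of $\overline T$. Select a basis
among them, let $h_S$ be one large number on that basis, and let $h_S=0$
otherwise. Then the form on $\overline T$ is nondegenerate. A vector in the
kernel of $H$ lies in $T$ and has class zero in $\overline T$. It is thus a
multiple of $\xi$, and hence it is zero.

So $y$ is a nondegenerate critical point. It persists for all $s$ in a nonempty
Euclidean open subset of $V_\cS$, and at the perturbed point some $f_S'(t_S)$
is still nonzero. On the other hand, the map $(t_S)_{S\in\cS}$ is dominant. For
general $s$, the point (\ref{eq:horn}) has a preimage in $\cM_{0,n}$. This is a
second critical point, since all $f_S'(t_S)$ vanish there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V\subseteq\cK_n$ have ML degree one. Theorem~\ref{thm:bound} with $d=n-3$
gives $\dim(V)\leq2n-6$. Suppose that equality holds. By
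Theorem~\ref{thm:bound} and Lemma~\ref{lem:planes}, we have $V=V_\cS$ for a
collection $\cS$ of $n-3$ quadruples. Since $V$ is copious, it spans the
cotangent space at a general point. Hence the cross-ratios $t_S$ are
algebraically independent. Any $k\geq1$ of them must involve at least $k+3$
labels, so $\cS$ is a system with support $[n]$.

If $\cS$ is not a patchwork, then Theorem~\ref{thm:simple} provides a simple
interior factor of $\Delta_\cS$. A general zero of that factor satisfies the
hypothesis of Lemma~\ref{lem:second}, and so the ML degree is not one. We
conclude that $\cS$ is a patchwork. The converse, and the injectivity of
$\cS\mapsto V_\cS$, were shown in Lemma~\ref{lem:easy}.
\end{proof}

\section{3-trees and Beyond}\label{sec5}

A {\em 3-tree} is a graph that is obtained from a triangle by repeatedly
joining a new vertex to the three vertices of a triangle. The construction can
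be started from any triangle of the graph. Hence two 3-trees glued along a
triangle form a 3-tree. We write $|G|$ for the number of edges. Note that
$\dim(\cK_G)\geq|G|-n$, with equality if $G$ is connected and not bipartite.

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
The bound $|G|\leq3n-6$ follows from Theorem~\ref{thm:main}. If $G$ is a
3-tree, then its $4$-cliques form a patchwork $\cS$. We have
$V_\cS\subseteq\cK_G$, and both spaces have dimension $2n-6$. So
$\cK_G=V_\cS$ has ML degree one.

For a patchwork $\cS$, let $G_\cS$ be the union of the complete graphs on its
quadruples. We claim that $|G_\cS|\geq3n-6$, with equality only if $G_\cS$ is a
3-tree. This is clear for $n=4$. Let the two parts of $\cS$ have supports of
sizes $n_1$ and $n_2$, where $n_1+n_2=n+3$. By induction,
\[
 |G_\cS|\,\geq\,(3n_1-6)+(3n_2-6)-3\,=\,3n-6.
\]
If equality holds, then the two parts give 3-trees with a common triangle. This
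proves the claim. Now let $\cK_G$ have ML degree one and dimension $2n-6$. Then
$\cK_G=V_\cS$ for a patchwork $\cS$, and hence $G_\cS\subseteq G$. Since
$|G|\leq3n-6$, we find that $G=G_\cS$ is a 3-tree.
\end{proof}

In view of \cite{EPS}, one might expect that every subspace of ML degree one
lies in some $V_\cS$, and that every graph of ML degree one lies in a 3-tree.
Both statements are false.

\begin{proposition}\label{prop:minors}
For every $r$, there is a graph $G$ that contains a subdivision of the complete
graph $K_r$, and such that $\cK_G$ has ML degree one. For $r\geq5$, it lies in
no 3-tree.
\end{proposition}

\begin{proof}
Consider the bipartite graph $K_{3,3}$ with parts $\{k,l,a\}$ and $\{v,b,c\}$.
Its kinematic space consists of the $3\times3$ matrices with zero row and
column sums, so it has dimension $4$. It lies in $V_\cS$ for the patchwork
$\cS=\{klav,klab,klac\}$, and the three rows give the three components. Three
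general lines in a plane contain nonzero vectors that add up to zero. By
Lemma~\ref{lem:easy}, this space has ML degree one.

Let $r\geq5$, and take a 3-tree on $r$ vertices in which $v$ is joined to all
other vertices. For each non-edge $kl$, attach a copy of $K_{3,3}$ as above,
with new vertices $a,b,c$. Each step adds three vertices and seven edges, so it
raises the dimension by $4$. The new kinematic space is therefore the direct
sum of the old one and that of $K_{3,3}$. By Lemma~\ref{lem:glue}, the ML
degree remains one. The paths $k,b,l$ complete a subdivision of $K_r$. A 3-tree
has treewidth three, so it contains no subdivision of $K_5$.
\end{proof}

For $r=5$ this graph has eight vertices. The second counterexample is the
subspace in \cite[Example 5.8]{EPS}, up to relabeling. We check that it has ML
degree one in our sense.

\begin{example}[$n=6$]\label{ex:octa}
Let $V=\{s_{14}=s_{25}=s_{36}=s_{123}=0\}$. This space is parametrized by the
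three pairs $(s_{24},s_{34})$, $(s_{15},s_{35})$, $(s_{16},s_{26})$, whose six
entries add up to zero. The remaining entries are $s_{23}=s_{15}+s_{16}$,
$s_{56}=s_{24}+s_{34}$, and so on. Thus every row of a general $s\in V$ has
four nonzero entries. In a patchwork of quadruples on $[6]$, some label is
private, and its row has at most three nonzero entries. Hence $V$ lies in no
$V_\cS$.

Since $s_{456}=0$, there is a unique $u\in\cK_{4567}$ such that the entries
$45,46,56$ of $s+u$ vanish. Then $s+u$ is supported on the 3-tree with cliques
$2347,1357,1267,1237$. Its first three components are given by the three pairs
above. The fourth has the following entries in positions $17,27,37$:
\[
 -(s_{26}+s_{35}),\quad-(s_{16}+s_{34}),\quad-(s_{15}+s_{24}).
\]
By rescaling three general pairs, we can make this a general vector with sum
zero. By Lemma~\ref{lem:easy}, the function $L_{s+u}$ has one critical point,
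and this point is general in $\cM_{0,7}$.

The equation $\partial L_{s+u}/\partial x_7=0$ is equivalent to $dL_u=0$, and
it determines $x_7$ from $x_4,x_5,x_6$. So the critical points of $L_s$ and
$L_{s+u}$ are in bijection, provided that $x_7$ never equals $x_1$, $x_2$ or
$x_3$. If $x_7=x_2$, say, then $\partial L_{s+u}/\partial x_4=0$ would force
$x_2=x_3$. Hence $V$ has ML degree one. By Theorem~\ref{thm:main}, it is
inclusion-maximal with this property, although $\dim(V)=5$.
\end{example}

\begin{question}
What are the inclusion-maximal subspaces of ML degree one whose dimension is
less than $2n-6$? Do they all arise from patchworks on more labels, as in
Example~\ref{ex:octa}?
\end{question}

\begin{question}
Does Theorem~\ref{thm:main} remain true if the unique critical points
$\hat x(s)$ are not required to be dense in $\cM_{0,n}$? Our proof uses that
hypothesis.
\end{question}

We close with the space $X(k,n)$ of $n$ points in $\PP^{k-1}$ in linearly
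general position. A characterization of its minimal kinematics is sought in
\cite[Question 5.9]{EPS}. Theorem~\ref{thm:bound} determines the optimal
dimension.

\begin{corollary}
Let $2\leq k\leq n-2$. The largest dimension of a kinematic subspace of ML
degree one on $X(k,n)$ equals $2(k-1)(n-k-1)$.
\end{corollary}

\begin{proof}
This number is twice the dimension of $X(k,n)$, so it is an upper bound. Take
the first $k+1$ points to be the standard projective frame, and write the
others as $(1:y_2:\cdots:y_k)$. These coordinates embed $X(k,n)$ as an open
subset of affine space. For each coordinate $y$, both $y$ and $1-y$ are
Pl\"ucker coordinates, up to sign. The potentials
$\sum_y\bigl(a_y\log(y)+b_y\log(1-y)\bigr)$ form a subspace of ML degree one
that attains the bound.
\end{proof}

\begin{question}
For $k\geq3$, which planes of logarithmic forms on $X(k,n)$ satisfy
$\omega\wedge\omega'=0$, and which sums of such planes have ML degree one? By
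Theorem~\ref{thm:bound}, the answer would give all extremal subspaces.
\end{question}

\end{document}
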